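\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\title{Wigner rotations and non-associativity:\\ combining $n$ relativistic velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\parindent0pt\parskip7pt\noindent
The relativistic combination of three velocities is known to be associative precisely when $\vv_1\times(\vv_2\times\vv_3)=0$. Working with complexified quaternions, we shall extend this criterion to any number of velocities, and then make it quantitative. All bracketings of $n$ velocities agree if and only if $\vv_a\times(\vv_b\times\vv_c)=0$ for all $a<b<c$. If this condition fails in $m$ disjoint stretches of the sequence, then the bracketings produce at least $\kappa^m$ different 4-velocities, where $\kappa>1$ is an absolute constant. They also produce exponentially many different gamma factors. No genericity is assumed, and the velocities may be arbitrarily slow or arbitrarily close to collinear. In particular, if no two consecutive velocities are parallel, then the number of outcomes is exponential in $n$. In that case we finally show that no single outcome is shared by more than a fraction $C\exp(-c\,n^{1/3})$ of the bracketings. The key step is that the Wigner rotations belonging to any non-associative triple generate a group to which Breuillard's strong Tits alternative applies.

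{\sc PhySH:} general physics; special relativity.
\end{abstract}

\section{Introduction}

That two non-collinear boosts combine to give a boost and a rotation has been understood since the early days of special relativity~\cite{silberstein,thomas,wigner}. The same rotation prevents the combination of velocities from being associative, a fact which Ungar developed into an algebraic theory~\cite{ungar}. For recent accounts see references~\cite{giulini,mckinstrie}.

Berry and Visser~\cite{BV20,BV21} have treated these matters using quaternions. In reference~\cite{BV21} they represent a boost by the square root of a 4-velocity, and show that the two ways of bracketing three velocities agree if and only if
\begin{equation}\label{E:three}
\vv_1\times(\vv_2\times\vv_3)=0.
\end{equation}
(An equivalent statement appears in reference~\cite{feigenbaum}.) As far as we know, the corresponding problem for longer sequences has not been treated. In this article we take $n$ velocities in a fixed order, and study all of their bracketings together.

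There are several motivations. The first is to complete the criterion~\eqref{E:three}. The number of bracketings of $n$ velocities is the Catalan number $C_{n-1}=\frac1n\binom{2n-2}{n-1}$, which grows roughly as $4^n$, and one would like a simple test for all of them to agree. We shall find one.

The second is that a yes-or-no test does not say how badly associativity fails. Algebraists measure this by the associative spectrum~\cite{csakany,lehtonen}, which counts the bracketings that differ \emph{as functions}. That count only describes generic velocities. For a \emph{given} sequence many bracketings may coincide, and one might expect that careful tuning could keep the number of outcomes small. Our main result, equation~\eqref{E:main}, shows that it cannot: every additional non-associative stretch multiplies the number of outcomes by at least a universal factor $\kappa>1$. Under a mild hypothesis no outcome is even moderately common, see equation~\eqref{E:anti}.

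The third is that the explanation is group theoretic. We shall use one deep external result, Breuillard's strong form~\cite{strong,heights,gap} of the Tits alternative~\cite{tits}. Its consequences for expansion and for random matrix products are studied in references~\cite{strong,becker}; see also reference~\cite{tiep}. What is new here is that every failure of~\eqref{E:three} satisfies the hypothesis of that theorem, and that this controls the bracketings. The price is that our constants are expressed through Breuillard's constant, for which we give no numerical value.

\section{Quaternions and Lorentz transformations}\label{S:quaternions}

We first collect the background material, using the conventions of reference~\cite{BV21} and setting the speed of light to unity.

\subsection{4-velocities}

We identify 3-vectors with pure quaternions, so that $\uu\vv=-\uu\cdot\vv+\uu\times\vv$, and adjoin a commuting complex unit $i$. Quaternion conjugation is denoted by $\star$, and its combination with complex conjugation by $\dagger$. A 4-vector is a self-adjoint quaternion $t+i\xx$, and $\eta$ is the Minkowski inner product of signature $(+---)$. A 4-velocity and its square root are
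\begin{equation}
\V=\gamma(1+i\vv);\qquad \sqrt{\V}=\frac{1+i\ww}{\sqrt{1-|\ww|^2}};\qquad \ww=\frac{\gamma}{1+\gamma}\,\vv .
\end{equation}
Let $\cV$ be the set of all 4-velocities. Squaring doubles the rapidity, so $\sqrt{\V}$ is the only square root of $\V$ that lies in $\cV$.

The complexified quaternions with $\LL^\star\LL=1$ form a group isomorphic to $SL(2,\mathbb{C})$. They act as proper orthochronous Lorentz transformations by
\begin{equation}
\LL[\X]=\LL\,\X\,\LL^\dagger .
\end{equation}
By acting on the rays through $1+i\xx$ they also act on the closed ball $|\xx|\le1$ of 3-velocities. On its boundary, the celestial sphere $\mathbb{CP}^1$, this is the usual action by M\"obius maps.

The stabilizer of the rest frame $\V=1$ consists of the real unit quaternions, that is, the rotations. So the stabilizer of two distinct 4-velocities is conjugate to the group of rotations about one axis, and in particular it is \emph{abelian}.

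\subsection{Combination of two 4-velocities}

The boost with 4-velocity $\V$ is $\sqrt{\V}$, and the combination law is
\begin{equation}
\U\oplus\V=\sqrt{\V}\,\U\,\sqrt{\V}.
\end{equation}
(Many authors write this in the opposite order.) The rest frame $1$ is a two-sided identity. In components
\begin{equation}\label{E:components}
\U\oplus\V=\gamma_U\gamma_V(1+\uu\cdot\vv)+i\,\gamma_U\left\{\uu+\gamma_V(1+\uu\cdot\ww_V)\,\vv\right\}.
\end{equation}
We need two consequences.
\begin{itemize}
\item \emph{Positivity.} Since $|\uu\cdot\ww_V|<1$, the 3-velocity of $\U\oplus\V$ has the form $\alpha\uu+\beta\vv$ with $\alpha,\beta>0$.
\item \emph{Cancellation.} The map $\U\mapsto\U\oplus\V$ is a Lorentz transformation, and so is injective. The map $\V\mapsto\U\oplus\V$ is injective too, because
\begin{equation}
\sqrt{\U}\,(\U\oplus\V)\,\sqrt{\U}=\left(\sqrt{\U}\sqrt{\V}\sqrt{\U}\right)^2,
\end{equation}
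and the quantity being squared lies in $\cV$.
\end{itemize}

\subsection{Wigner rotation}

Define $\R(\U,\V)$ by
\begin{equation}\label{E:Rdef}
\sqrt{\V}\sqrt{\U}=\sqrt{\U\oplus\V}\;\R(\U,\V).
\end{equation}
Multiplying each side by its adjoint gives $\R\R^\dagger=1$, so $\R$ fixes the rest frame and is a real unit quaternion. Taking the part of~\eqref{E:Rdef} that is real with respect to $i$, we find that up to a positive factor
\begin{equation}
\R(\U,\V)\;\propto\;1+\ww_U\cdot\ww_V+\ww_U\times\ww_V .
\end{equation}
The scalar part is positive. So the Wigner angle is \emph{strictly less than} $\pi$, and it vanishes only when $\uu\times\vv=0$. In all cases, for $|\xx|\le1$,
\begin{equation}\label{E:fix}
\R(\U,\V)\ \hbox{fixes}\ \xx\quad\Longleftrightarrow\quad\xx\times(\uu\times\vv)=0 .
\end{equation}
From~\eqref{E:Rdef} we also have
\begin{equation}\label{E:gyro}
(\X\oplus\U)\oplus\V=\R(\U,\V)[\X]\oplus(\U\oplus\V).
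\end{equation}
Together with cancellation and~\eqref{E:fix}, this recovers the criterion~\eqref{E:three}.

Note that the rotation in~\eqref{E:gyro} acts \emph{before} the final boost. The two bracketings are therefore not in general spatial rotations of each other, as a formula in section~6 of the January 2021 version of reference~\cite{BV21} would imply. Indeed, if $\X=\U\oplus\V$ and $\uu\times\vv\ne0$, then~\eqref{E:components} and~\eqref{E:gyro} give them different gamma factors. The criterion itself is unaffected.

\section{Associativity for $n$ velocities}\label{S:criterion}

\subsection{Blocks and their values}

Fix 4-velocities $\V_1,\dots,\V_n$. A \emph{block} is a set of consecutive indices $I=[p,q]$. Let $S(I)$ be the set of values taken by all the bracketings of $\V_p\oplus\dots\oplus\V_q$. We call $I$ \emph{associative} if $S(I)$ has just one element, which we then write as $\V_I$. The quantity of interest is
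\begin{equation}
N=|S([1,n])| .
\end{equation}
Suppose $J\subseteq I$ are blocks. Adding on the remaining velocities one at a time, on the left or on the right, maps $S(J)$ injectively into $S(I)$. So a block containing a non-associative block is non-associative.

Now suppose every proper sub-block of $[p,q]$ is associative. The value of a bracketing then depends only on where the outermost $\oplus$ is placed. Placing it just before, or just after, the index $b$ gives respectively
\begin{equation}
\V_{[p,b-1]}\oplus(\V_b\oplus\V_{[b+1,q]})\qquad\hbox{and}\qquad(\V_{[p,b-1]}\oplus\V_b)\oplus\V_{[b+1,q]}.
\end{equation}
By~\eqref{E:three}, such a block is therefore associative if and only if
\begin{equation}\label{E:minimal}
\vv_{[p,b-1]}\times(\vv_b\times\vv_{[b+1,q]})=0\qquad\hbox{for all}\quad p<b<q .
\end{equation}

\subsection{A necessary and sufficient condition}

We shall now show, by induction on $n$, that $N=1$ exactly when all the triple products $\vv_a\times(\vv_b\times\vv_c)$ with $a<b<c$ vanish. There is nothing to prove for $n\le2$.

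If $N=1$, then all proper sub-blocks are associative, and by induction all triple products with $(a,c)\ne(1,n)$ vanish. If all triple products vanish, then by induction all proper sub-blocks are associative. So in proving either implication we may assume both of these facts. By positivity
\begin{equation}
\vv_{[1,b-1]}=\sum_{a<b}\alpha_a\vv_a;\qquad\vv_{[b+1,n]}=\sum_{c>b}\beta_c\vv_c;\qquad\alpha_a,\beta_c>0 .
\end{equation}
On expanding the triple product only one term survives:
\begin{equation}
\vv_{[1,b-1]}\times(\vv_b\times\vv_{[b+1,n]})=\alpha_1\beta_n\;\vv_1\times(\vv_b\times\vv_n).
\end{equation}
So~\eqref{E:minimal} holds if and only if the remaining triple products vanish, which completes the induction. That is, \emph{for arbitrary velocities}
\begin{equation}\label{E:criterion}
N=1\quad\Longleftrightarrow\quad\vv_a\times(\vv_b\times\vv_c)=0\quad\hbox{for all}\quad a<b<c .
\end{equation}

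Geometrically, each $\vv_a$ must be orthogonal to all the later velocities, unless those are collinear. If no velocity is zero, this leaves three possibilities:
\begin{itemize}
\item All the velocities are collinear.
\item The velocities $\vv_2,\dots,\vv_n$ are collinear, and $\vv_1$ is off their line.
\item The velocities $\vv_3,\dots,\vv_n$ are collinear, $\vv_2$ is off their line, and $\vv_1$ is normal to the resulting plane.
\end{itemize}
Checking consecutive triples is not enough. For the directions $\hat x,\hat y,\hat z,\hat x$ both consecutive triples are associative, but the whole sequence is not.

\subsection{The number of defects}

Let $m$ be the largest number of pairwise disjoint non-associative blocks. By~\eqref{E:criterion} this can be read off from the 3-velocities. It is the largest $m$ for which there are indices
\begin{equation}\label{E:m}
a_1<b_1<c_1<a_2<b_2<c_2<\dots<c_m\qquad\hbox{with each}\quad\vv_{a_s}\times(\vv_{b_s}\times\vv_{c_s})\ne0 .
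\end{equation}
If the block $[j+1,j+4]$ is associative and $\vv_{j+3}\times\vv_{j+4}\neq0$, then $\vv_{j+1}$ and $\vv_{j+2}$ are both multiples of that vector. Consequently, \emph{if no two consecutive velocities are parallel, then every block of length four is non-associative}, and $m\ge\lfloor n/4\rfloor$. (A zero vector counts as parallel to every vector.)

\section{Wigner rotations of a non-associative block}\label{S:group}

\subsection{The group of a block}

Put an extra 4-velocity $\X$ in front of a block $I=[p,q]$. Any bracketing of $\X\oplus\V_p\oplus\dots\oplus\V_q$ has the form
\begin{equation}
(\cdots((\X\oplus\Y_1)\oplus\Y_2)\cdots)\oplus\Y_r=g[\X];\qquad g=\sqrt{\Y_r}\cdots\sqrt{\Y_1},
\end{equation}
where $I$ has been cut into consecutive pieces $I_1,\dots,I_r$, and $\Y_s\in S(I_s)$. Let $G(I)$ be the finite set of all the quaternions $g$ obtained in this way. They do not depend on $\X$. Put
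\begin{equation}
F(I)=\{g^{-1}g':\ g,g'\in G(I)\},
\end{equation}
and let $\Gamma(I)\subset SL(2,\mathbb{C})$ be the group generated by $F(I)$. For the rest of this section $I$ is non-associative.

Choose a shortest non-associative block $J\subseteq I$. By~\eqref{E:minimal} it splits into three consecutive pieces whose values $\U_1,\U_2,\U_3$ satisfy
\begin{equation}\label{E:bad}
\uu_1\times\nn\ne0,\qquad\hbox{where}\quad\nn=\uu_2\times\uu_3 .
\end{equation}
Consider
\begin{align}
g_1&=\sqrt{\U_3}\sqrt{\U_2}\sqrt{\U_1};& g_2&=\sqrt{\U_3}\sqrt{\U_1\oplus\U_2};\nonumber\\
g_3&=\sqrt{\U_2\oplus\U_3}\sqrt{\U_1};& g_4&=\sqrt{\U_1\oplus(\U_2\oplus\U_3)}.
\end{align}
Let $A$ be the product of the individual boosts of $I$ that precede $J$, and $A'$ the product of those that follow $J$, with later boosts written to the left. Then $A'g_sA\in G(I)$ for each $s$. So the conjugate group $A\,\Gamma(I)A^{-1}$ contains
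\begin{align}
r_1&=g_2^{-1}g_1=\R(\U_1,\U_2);\\
r_2&=g_4^{-1}g_3=\R(\U_1,\U_2\oplus\U_3);\\
r_3&=g_3^{-1}g_1=\sqrt{\U_1}^{\,-1}\;\R(\U_2,\U_3)\;\sqrt{\U_1}.
\end{align}
All three are Wigner rotations, but the third is a rotation in a moving frame.

\subsection{Absence of fixed points}\label{SS:fixed}

Suppose that some $\xx$ with $|\xx|\le1$ is fixed by $r_1$, $r_2$ and $r_3$. The 3-velocity of $\U_2\oplus\U_3$ is $\alpha\uu_2+\beta\uu_3$ with $\beta>0$. So applying~\eqref{E:fix} to $r_1$ and $r_2$ yields
\begin{equation}
\xx\times(\uu_1\times\uu_2)=0;\qquad\xx\times(\uu_1\times\uu_3)=0 .
\end{equation}
If $\uu_1,\uu_2,\uu_3$ are linearly independent, then so are $\uu_1\times\uu_2$ and $\uu_1\times\uu_3$, whence $\xx=0$. Otherwise $\uu_1$ is a non-zero vector in the plane spanned by $\uu_2$ and $\uu_3$. At least one of these two cross products is then a non-zero multiple of $\nn$, whence $\xx$ is a multiple of $\nn$. In both cases
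\begin{equation}
\xx\cdot\uu_1=0;\qquad\xx\times\nn=0 .
\end{equation}
Since $\xx\cdot\uu_1=0$, the boost $\sqrt{\U_1}$ carries $\xx$ to $\xx'=\uu_1+\xx/\gamma_1$, where $\gamma_1$ is the gamma factor of $\U_1$. For $r_3$ to fix $\xx$ we need $\xx'\times\nn=0$. But
\begin{equation}
\xx'\times\nn=\uu_1\times\nn\ne0 .
\end{equation}
So $r_1,r_2,r_3$ have no common fixed point in the closed ball.

Next suppose that $A\,\Gamma(I)A^{-1}$ has a finite orbit on the celestial sphere.
\begin{itemize}
\item If the orbit has one or two points, then every $r_s^2$ fixes them. Since Wigner angles are less than $\pi$, the transformations $r_s$ and $r_s^2$ have the same fixed points. This gives a common fixed point, which is impossible.
\item If the orbit has three or more points, then the group is finite, because a M\"obius map is determined by its values at three points. The normalized sum of any orbit of 4-velocities is then a common fixed point, which is again impossible.
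\end{itemize}

Recall that a group is \emph{virtually solvable} if it has a solvable subgroup of finite index. By the Lie--Kolchin--Mal'cev theorem~\cite{wehrfritz}, a virtually solvable subgroup of $SL(2,\mathbb{C})$ has a finite-index subgroup with a common eigenvector. It therefore has a finite orbit on $\mathbb{CP}^1$.

Undoing the conjugation by $A$, we have shown: \emph{If $I$ is non-associative, then $\Gamma(I)$ fixes no 4-velocity, has no finite orbit on the celestial sphere, and is not virtually solvable.}

\subsection{Uniform expansion}\label{SS:expansion}

The external input is the following case of Theorem~1.1 of reference~\cite{strong}. A self-contained proof for $2\times2$ matrices is given in reference~\cite{heights}.
\begin{quote}
\emph{Strong Tits alternative (Breuillard).} There is an absolute integer $\ell\geq1$ with the following property. Let $F\subset SL(2,\mathbb{C})$ be a finite set that contains $1$, is closed under inversion, and generates a group that is not virtually solvable. Then there are two elements, each a product of at most $\ell$ elements of $F$, which freely generate a non-abelian free group.
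\end{quote}
Passing from such a statement to uniform expansion is a standard idea; see Corollary~1.6 of reference~\cite{strong}, and reference~\cite{becker} for far more general results. We give a direct argument for the action on $\cV$, where some care is needed because the stabilizer of one point can itself contain free groups.

By subsection~\ref{SS:fixed} the theorem applies to $F=F(I)$. Let $f_1,f_2$ be the two free generators, and let them act on the set $\mathcal{P}$ of ordered pairs of \emph{distinct} 4-velocities. The stabilizer of a pair is an abelian subgroup of a free group, so it is trivial or infinite cyclic.

Form a graph on $\mathcal{P}$ by drawing an edge from each pair to its image under $f_1$, and another to its image under $f_2$. The fundamental group of a connected component is isomorphic to the stabilizer of any of its vertices. So each component contains at most one cycle, and a finite set $P\subset\mathcal{P}$ spans at most $|P|$ edges. That is, $|P\cap f_1P|+|P\cap f_2P|\le|P|$, or in terms of symmetric differences
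\begin{equation}
|f_1P\sd P|+|f_2P\sd P|\ge2|P| .
\end{equation}
Apply this to the sets $\{\nu>t\}$, where $\nu\ge0$ is a finitely supported function on $\mathcal{P}$, and integrate over $t>0$. Writing $f\nu$ for the image of $\nu$ under $f$, we get
\begin{equation}\label{E:free}
\|f_1\nu-\nu\|_1+\|f_2\nu-\nu\|_1\ge2\|\nu\|_1 .
\end{equation}

Now let $\mu$ be a finitely supported probability distribution on $\cV$, and put
\begin{equation}
e=\max_{f\in F}\|f\mu-\mu\|_1;\qquad Q=\sum_{\X}\mu(\X)^2 .
\end{equation}
Take $\nu$ to be the restriction of $\mu\otimes\mu$ to $\mathcal{P}$. Then $\|\nu\|_1=1-Q$, while the triangle inequality gives
\begin{equation}
\|f_s\nu-\nu\|_1\le2\|f_s\mu-\mu\|_1\le2\ell e .
\end{equation}
So~\eqref{E:free} implies $Q\ge1-2\ell e$. Some 4-velocity $\X$ has $\mu(\X)\ge Q$, and by subsection~\ref{SS:fixed} some $f\in F$ moves it. At each of the two points $\X$ and $f[\X]$ we have $|f\mu-\mu|\ge2\mu(\X)-1$. Hence
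\begin{equation}
e\ge2(2Q-1)\ge2-8\ell e .
\end{equation}
Finally, $\|g^{-1}g'\mu-\mu\|_1=\|g'\mu-g\mu\|_1$. That is, \emph{for every non-associative block $I$ and every finitely supported probability distribution $\mu$ on $\cV$,}
\begin{equation}\label{E:expansion}
\max_{g,g'\in G(I)}\|g\mu-g'\mu\|_1\ge\varepsilon,\qquad\hbox{where}\quad\varepsilon=\frac{2}{8\ell+1}.
\end{equation}
The size of the Wigner angles has dropped out completely.

\section{Counting the outcomes}\label{S:counting}

\subsection{4-velocities}

Suppose $m\ge1$. By enlarging the blocks in~\eqref{E:m}, we can partition $[1,n]$ into $m$ consecutive non-associative blocks. The first of them already has at least two values.

Let $[j+1,k]$ be any of the later blocks, and write $S=S([1,j])$. Then $S([1,k])$ contains $g[S]$ for every $g\in G([j+1,k])$. Applying~\eqref{E:expansion} to the uniform distribution on $S$, we find $g,g'$ with $|g[S]\sd g'[S]|\ge\varepsilon|S|$. Therefore
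\begin{equation}
|S([1,k])|\ge|g[S]\cup g'[S]|=|S|+\tfrac12\,|g[S]\sd g'[S]|\ge\left(1+\frac\varepsilon2\right)|S| .
\end{equation}
Multiplying these estimates together gives our main result: \emph{For every $n$, and every sequence of $n$ velocities,}
\begin{equation}\label{E:main}
N\ge\kappa^m,\qquad\hbox{where}\quad\kappa=1+\frac1{8\ell+1}>1 .
\end{equation}
In particular, \emph{whenever no two consecutive velocities are parallel,}
\begin{equation}\label{E:twosided}
\kappa^{\lfloor n/4\rfloor}\le N\le C_{n-1}<4^n .
\end{equation}
So for all such sequences $\ln N$ has order exactly $n$, with absolute implied constants.

\subsection{Gamma factors}

One might suspect that these outcomes differ mainly in direction. Let $N_\gamma$ be the number of different gamma factors among them. Assume $m\ge3$. Let $I_1,I_2$ be the last two blocks of the partition, in that order, and let $S$ be the set of values of everything that precedes them. Then $|S|\ge\kappa^{m-2}$.

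For $\X\in S$, $g\in G(I_1)$ and $h\in G(I_2)$, the 4-velocity $hg[\X]$ is an outcome, and its gamma factor is
\begin{equation}\label{E:gammas}
\eta(1,hg[\X])=\eta(\Z,\X),\qquad\hbox{where}\quad\Z=g^{-1}h^{-1}[1].
\end{equation}
The 4-velocities $h^{-1}[1]$ are not all equal, since otherwise $\Gamma(I_2)$ would fix their common value. So they span a subspace $\Pi'$ of dimension at least two.

Suppose all the $\Z$ lay in one two-dimensional subspace $\Pi$. Then $g[\Pi]=\Pi'$ for every $g\in G(I_1)$. The group $\Gamma(I_1)$ would preserve the timelike plane $\Pi$, and would permute its two null directions. This was excluded in subsection~\ref{SS:fixed}.

So we can choose three linearly independent $\Z$. The three corresponding gamma factors~\eqref{E:gammas} confine $\X$ to a line. That line is orthogonal to a timelike vector, hence spacelike, and so it meets $\eta(\X,\X)=1$ at most twice. Thus $|S|\le2N_\gamma^3$. That is, \emph{for every sequence of velocities,}
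\begin{equation}\label{E:speeds}
N_\gamma\ge\left(\tfrac12\,\kappa^{m-2}\right)^{1/3}.
\end{equation}
(For $m\le2$ this holds trivially.)

\subsection{Generic velocities}

As a check on the upper bound in~\eqref{E:twosided}, we recall the standard argument for a non-associative operation with an identity. Take two different bracketings. If their outermost $\oplus$ signs follow the indices $j<k$, then they bracket the triple $1,k,n$ differently. If their outermost $\oplus$ signs coincide, pass to a side on which they differ, and repeat. This produces three indices that are bracketed differently.

Set all the other velocities to zero. By~\eqref{E:three} the two bracketings are then seen to be different functions of the velocities. They are real analytic on a connected domain, so they agree only on a set of measure zero. Hence $N=C_{n-1}$ for almost every sequence. The content of~\eqref{E:main} is that exponential growth also survives at \emph{every} point of the exceptional set where $m$ is proportional to $n$.

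\section{Random bracketings}\label{S:random}

A large value of $N$ would still allow most of the bracketings to agree with each other. We shall now rule this out. Throughout this section we assume that every block of length four is non-associative.

\subsection{Independent re-bracketings}

We use the usual correspondence between bracketings and triangulations of a convex polygon with vertices $0,1,\dots,n$. A bracket enclosing $[a+1,c]$ is the edge $(a,c)$. The combination of $[a+1,b]$ with $[b+1,c]$ is the triangle $a<b<c$, and we call $b$ its middle vertex.

Say that $(h,j)$, with $h<j$, is a \emph{site} of a bracketing if both $(h,j)$ and $(h,j+4)$ are edges. The hexagon with vertices $h,j,j+1,\dots,j+4$ is then a union of four triangles. It represents one of the $C_4=14$ bracketings of
\begin{equation}
\X\oplus\V_{j+1}\oplus\V_{j+2}\oplus\V_{j+3}\oplus\V_{j+4},
\end{equation}
where $\X$ is the value of the bracket $[h+1,j]$. Since edges cannot cross, $j$ determines $h$.

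In each of the 14 triangulations of this hexagon the middle vertices are $j,j+1,j+2,j+3$. Now fix a residue class modulo 4, and consider only sites with $j$ in that class. Different sites then have no triangle in common. Moreover, re-triangulating one of them neither creates nor destroys any other, because it does not touch triangles with other middle vertices.

So, for each residue class, the bracketings are partitioned into \emph{families}. All members of a family have the same sites in that class, and a uniformly random member is obtained by triangulating those hexagons uniformly and independently.

\subsection{Chains of sites}

Call sites $(h_1,j_1),\dots,(h_t,j_t)$ a \emph{chain} if $h_{s+1}\le h_s$ and $j_s+4\le j_{s+1}$ for each $s<t$. This says that the output of each site is one of the ingredients of the input $\X$ of the next.

Take a family whose sites include a chain of length $t$, and freeze the triangulations of all its other sites. The final value is then computed by starting from a fixed 4-velocity and alternating two kinds of step.
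\begin{itemize}
\item At the $s$-th site of the chain we apply one of 14 transformations $g_1,\dots,g_{14}$, chosen uniformly and independently. These list the elements of $G([j_s+1,j_s+4])$, possibly with repetitions.
\item Between sites, and after the last one, we combine with fixed 4-velocities on the left or on the right. By cancellation this is a fixed injective map.
\end{itemize}
Let $\mu$ be the distribution of the current value. A step of the second kind leaves $\|\mu\|_2$ unchanged. For a step of the first kind, apply~\eqref{E:expansion} to the probability distribution $\sigma=\mu^2/\|\mu\|_2^2$. By the Cauchy--Schwarz inequality there are $a\neq b$ with
\begin{equation}
\varepsilon\le\|g_a\sigma-g_b\sigma\|_1\le\frac{2\,\|g_a\mu-g_b\mu\|_2}{\|\mu\|_2}.
\end{equation}
Therefore
\begin{equation}
\Big\|\frac1{14}\sum_a g_a\mu\Big\|_2^2=\|\mu\|_2^2-\frac1{196}\sum_{a<b}\|g_a\mu-g_b\mu\|_2^2\le\rho^2\,\|\mu\|_2^2;\qquad\rho=\sqrt{1-\frac{\varepsilon^2}{784}} .
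\end{equation}
Initially $\|\mu\|_2=1$, and $\|\mu\|_2$ always bounds the largest single probability. Averaging over the frozen sites, we conclude: \emph{In a family containing a chain of length $t$, no value is taken by more than a fraction $\rho^t$ of the members.}

\subsection{Most bracketings contain long chains}

Mark every $\oplus$ whose right operand contains exactly four velocities. Each marked $\oplus$ gives a site. For each velocity, count the marked $\oplus$ signs that contain it in their left operand, and let the \emph{depth} of the bracketing be the largest such count. A bracketing of depth $D$ contains a chain of length $D$, and hence a chain of length at least $D/4$ lying in one residue class.

We estimate the number of shallow bracketings by a generating function argument, of the kind used for the height of trees~\cite{flajolet}. Let $b_t(n)$ count the bracketings of $n$ symbols with depth at most $t$. Set $b_{-1}(n)=0$, and $b_t(n)=0$ for $n\le0$. For $t\ge0$ the values at $n=1,2,3,4$ are $1,1,2,5$. Splitting at the outermost $\oplus$ gives
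\begin{equation}\label{E:recurrence}
b_t(n)=\sum_{k\ne4}b_t(n-k)\,b_t(k)+5\,b_{t-1}(n-4)\qquad(t\geq0,\ n\ge2).
\end{equation}
Fix an integer $H\ge0$, and put
\begin{equation}
y_{-1}=\frac12;\qquad y_t=\frac1{128(t+1)}\quad(t\geq0);\qquad z=\frac14+y_H^2 .
\end{equation}
We claim that
\begin{equation}\label{E:gf}
\sum_n b_t(n)\,z^n\le\frac12-y_t\qquad\hbox{for}\quad-1\le t\le H .
\end{equation}
This is trivial for $t=-1$. Take $t\geq0$, assume the claim for $t-1$, and consider the partial sums for $t$. The sum of the first four terms is less than $0.4$, and so obeys the bound. If the sum of the first $M\ge4$ terms obeys the bound, then by~\eqref{E:recurrence} the sum of the first $M+1$ terms is at most
\begin{align}
&z+\left(\tfrac12-y_t\right)\left(\tfrac12-y_t-5z^4\right)+5z^4\left(\tfrac12-y_{t-1}\right)\nonumber\\
&\qquad=\left(\tfrac12-y_t\right)+y_H^2+y_t^2-5z^4(y_{t-1}-y_t).
\end{align}
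But $y_H\le y_t$, while $y_{t-1}-y_t\ge128\,y_t^2$ and $5z^4\ge5/256$. So the last three terms have a negative sum, and~\eqref{E:gf} follows by induction.

In particular $b_H(n)\le\frac12z^{-n}$. Using $C_{n-1}\ge4^n/(8n^2)$, and $\ln(1+x)\ge x/2$ for $0\le x\le1$, we obtain
\begin{equation}
\frac{b_H(n)}{C_{n-1}}\le4n^2\left(1+4y_H^2\right)^{-n}\le4n^2\exp\left(-\frac{n}{2^{13}(H+1)^2}\right).
\end{equation}
Now choose $H=\lfloor n^{1/3}\rfloor$, so that $n^{1/3}<H+1\le2n^{1/3}$. Every bracketing of depth greater than $H$ belongs, for at least one of the four residue classes, to a family containing a chain of length at least $n^{1/3}/4$. Adding up these contributions, for any 4-velocity $\Y$ we have
\begin{equation}
\frac{\#\{\hbox{bracketings with value }\Y\}}{C_{n-1}}\le4n^2\exp\left(-2^{-15}n^{1/3}\right)+4\rho^{\,n^{1/3}/4}.
\end{equation}
That is, \emph{there are absolute constants $C,c>0$ such that, if every block of length four is non-associative, then a uniformly random bracketing satisfies}
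\begin{equation}\label{E:anti}
\max_{\Y}\;\mathrm{Prob}(\hbox{value}=\Y)\le C\exp\left(-c\,n^{1/3}\right).
\end{equation}
This applies in particular whenever no two consecutive velocities are parallel.

\section{Higher dimensions}

The quaternions are special to three space dimensions, but most of our conclusions are not. In dimension $d>3$ define $\oplus$ by the boost formula~\eqref{E:components}, and read $\vv_a\times(\vv_b\times\vv_c)$ as $(\vv_a\cdot\vv_c)\vv_b-(\vv_a\cdot\vv_b)\vv_c$. Any three velocities lie in a three-dimensional subspace, which is closed under $\oplus$. So positivity, cancellation and~\eqref{E:three} remain true, and the derivation of~\eqref{E:criterion} is unchanged.

To recover~\eqref{E:expansion}, choose $\U_1,\U_2,\U_3$ and $A$ as in section~\ref{S:group}, and let $E$ be a three-dimensional subspace containing the three velocities. Map each $(d+1)$-velocity to a 4-velocity by discarding its spatial components orthogonal to $E$, and then normalizing. This map commutes with all boosts along $E$, and it cannot increase the $\|\cdot\|_1$ distance between two distributions. Applying~\eqref{E:expansion} to the sequence $\U_1,\U_2,\U_3$ and the image of $A\mu$ therefore gives~\eqref{E:expansion} for $I$ and $\mu$, with the same $\varepsilon$.

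Consequently~\eqref{E:main} holds in every dimension with the same $\kappa$. So does~\eqref{E:anti}, provided every block of length four is non-associative. (For $d>3$ this no longer follows from consecutive velocities being non-parallel.)

\section{Summary}

Starting from the quaternionic form of the Wigner rotation, we have established the following for an arbitrary ordered sequence of $n$ velocities.
\begin{itemize}
\item All bracketings give the same result if and only if
\begin{equation}
\vv_a\times(\vv_b\times\vv_c)=0\qquad\hbox{for all}\quad a<b<c .
\end{equation}
\item If this condition fails in $m$ disjoint blocks, then the numbers of different 4-velocities and of different gamma factors satisfy
\begin{equation}
N\ge\kappa^m;\qquad N_\gamma\ge\left(\tfrac12\,\kappa^{m-2}\right)^{1/3},
\end{equation}
where $\kappa>1$ is an absolute constant.
\item If no two consecutive velocities are parallel, then
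\begin{equation}
\kappa^{\lfloor n/4\rfloor}\le N<4^n,
\end{equation}
and no outcome is shared by more than a fraction $C\exp(-c\,n^{1/3})$ of the bracketings.
\end{itemize}

We have not determined the best value of $\kappa$, and we do not claim that the exponent $1/3$ is optimal. These results count exact coincidences, and for slow velocities the outcomes lie close together. The Galilean sum has just one value, but however small the relativistic corrections may be, they split that value into a number of outcomes that is at least exponential in $m$.

\begin{thebibliography}{99}

\bibitem{silberstein} L.~Silberstein, \emph{The theory of relativity}, Macmillan, London, 1914.

\bibitem{thomas} L.~H.~Thomas, ``The motion of the spinning electron'', Nature {\bf117} (1926) 514.

\bibitem{wigner} E.~P.~Wigner, ``On unitary representations of the inhomogeneous Lorentz group'', Annals Math.\ {\bf40} (1939) 149.

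\bibitem{ungar} A.~A.~Ungar, ``Thomas rotation and the parametrization of the Lorentz transformation group'', Found.\ Phys.\ Lett.\ {\bf1} (1988) 57.

\bibitem{giulini} D.~Giulini, ``Reconsidering velocity addition/subtraction in special relativity'', arXiv:2501.03149.

\bibitem{mckinstrie} C.~J.~McKinstrie and M.~V.~Kozlov, ``How to calculate the Wigner angle'', arXiv:2607.21724.

\bibitem{BV20} T.~Berry and M.~Visser, ``Relativistic combination of non-collinear 3-velocities using quaternions'', arXiv:2002.10659.

\bibitem{BV21} T.~Berry and M.~Visser, ``Lorentz boosts and Wigner rotations: self-adjoint complexified quaternions'', arXiv:2101.05971.

\bibitem{feigenbaum} M.~J.~Feigenbaum, ``The theory of relativity -- Galileo's child'', arXiv:0806.1234.

\bibitem{csakany} B.~Cs\'ak\'any and T.~Waldhauser, ``Associative spectra of binary operations'', arXiv:1102.2124.

\bibitem{lehtonen} E.~Lehtonen and T.~Waldhauser, ``Associativity conditions for linear quasigroups and equivalence relations on binary trees'', arXiv:2310.09184.

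\bibitem{strong} E.~Breuillard, ``A strong Tits alternative'', arXiv:0804.1395.

\bibitem{heights} E.~Breuillard, ``Heights on $SL_2$ and free subgroups'', in \emph{Geometry, rigidity, and group actions}, University of Chicago Press, 2011.

\bibitem{gap} E.~Breuillard, ``A height gap theorem for finite subsets of $GL_d(\overline{\mathbb{Q}})$ and nonamenable subgroups'', Annals Math.\ {\bf174} (2011) 1057.

\bibitem{tits} J.~Tits, ``Free subgroups in linear groups'', J.~Algebra {\bf20} (1972) 250.

\bibitem{becker} O.~Becker and E.~Breuillard, ``Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks'', arXiv:2512.15364.

\bibitem{tiep} P.~H.~Tiep and V.~H.~Vu, ``Non-abelian Littlewood--Offord inequalities'', arXiv:1506.01958.

\bibitem{wehrfritz} B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, Berlin, 1973.

\bibitem{flajolet} P.~Flajolet and A.~Odlyzko, ``The average height of binary trees and other simple trees'', J.~Comput.\ System Sci.\ {\bf25} (1982) 171.

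\end{thebibliography}

\end{document}
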